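\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gt}{\overline{G}}
\newcommand{\Bt}{\overline{B}}
\newcommand{\It}{\overline{I}}
\newcommand{\Tt}{\overline{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SL}{\operatorname{SL}}
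\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}

\title[Iwahori types for wild covers]{A short proof of the Borel--Casselman theorem for wild covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karasiewicz and Takeda proved that parahoric induction of a pseudo-spherical representation gives a Bushnell--Kutzko type for the double cover of a simply-laced Chevalley group over a $2$-adic field. We give a short proof that uses neither the structure of the Hecke algebra nor any property of the Hilbert symbol. It compares the ranks of products of averaging operators across a wall of the apartment, and its only computation takes place in $\SL_2$.

The proof applies to every finite central extension of a split reductive $p$-adic group and to every principal series block. In particular, it establishes the type property that Karasiewicz and Takeda conjectured for Brylinski--Deligne covers.
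\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations and objectives}

Let $G$ be a split connected reductive group over a $p$-adic field $F$, with Borel subgroup $B=TU$ and Iwahori subgroup $I$. By the theorem of Borel and Casselman \cite{B76,C80}, an irreducible representation of $G$ has a nonzero $I$-fixed vector exactly when it is a constituent of an unramified principal series. In the language of \cite{BK98}, the trivial representation of $I$ is a type.

Now let $\Gt$ be an $n$-fold cover of $G$. For tame covers, meaning $p\nmid n$, there is a parallel theorem \cite{S04,GG18}. A wild cover need not split over $I$, so one first needs a substitute for the trivial representation. After work on particular double covers \cite{LS10,TW18,K21}, Karasiewicz and Takeda \cite{KT25} proposed a general one. They start from a distinguished pseudo-spherical representation of the maximal compact subgroup $\Tt_0$ of $\Tt$ \cite{KT26} and apply Dat's parahoric induction \cite{D09} to get a representation $\sigma$ of $\It$. They conjecture that $(\It,\sigma)$ is a type \cite[\S1.3, P1]{KT25}. Their main theorem \cite[Theorem 7.8]{KT25} proves this for the double cover of an almost simple, simply-laced, simply-connected Chevalley group of rank at least $2$ over a $2$-adic field.

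Their proof needs certain elements of the Hecke algebra of $(\It,\sigma)$ to be invertible. To show this they determine the support of the algebra and prove quadratic and braid relations. These rest in turn on a study of the $2$-adic Hilbert symbol, of splittings over congruence subgroups, and of the extension of $\sigma$ to a maximal compact subgroup. Our objective is to prove the type theorem directly, with none of this input.

\subsection{Main results}

We allow $\Gt$ to be any topological central extension of $G$ by a finite abelian group.

\begin{Thm}[Proposition \ref{P:Hom} and Theorem \ref{T:Type}]\label{T:Intro}
Let $\tau$ be an irreducible representation of $\Tt_0$, and let $\xi$ be an irreducible representation of $\Tt$ containing $\tau$. Let $\sigma$ be the $\It$-representation parahorically induced from $\tau$.
\begin{enumerate}
\item For every smooth representation $\pi$ of $\Gt$, with Jacquet module $\pi_U$,
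\[
\Hom_{\It}(\sigma,\pi)\cong\Hom_{\Tt_0}(\tau,\pi_U).
\]
\item The pair $(\It,\sigma)$ is a type for $\sfr=[\Tt,\xi]_{\Gt}$. The Bernstein block of $\sfr$ is equivalent to the category of right $\Hcal(\Gt,\It;\sigma^\vee)$-modules, and $\sigma$ occurs in no representation belonging to another block.
\end{enumerate}
\end{Thm}

Taking $\tau$ to be pseudo-spherical gives \cite[Theorem 7.8]{KT25} and the conjecture P1. We do not treat the other results of \cite{KT25}, on the presentation of the Hecke algebra and the extension of $\sigma$.

Here is the idea. To a point $a$ of the apartment attach the operator $\ve_a$ which averages first over the negative and then over the positive unipotent part of the parahoric subgroup at $a$. In the alcove of $I$ this operator detects $\sigma$, and as $a$ goes to infinity along a dominant ray it computes $\pi_U$. So it is enough to see that its rank does not change at a wall. The rank is independent of the choice of positive roots, so we may assume that the root of the wall is simple. What remains is a statement about $\SL_2$, which follows from the positivity of an invariant inner product (Lemma \ref{L:RankOne}).

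The closest earlier result is due to Dat \cite{D09}. For linear groups and minimal parabolic subgroups he proves that parahoric restriction computes the Jacquet module; this includes our Theorem \ref{T:Jacquet} for the trivial cover. His result allows non-split groups and general coefficient rings. It is derived from an analogue, for smooth integral models of $G$, of the theorem of Howlett and Lehrer \cite{HL94}. We keep the strategy of moving a point through the apartment, which is found in \cite{D09} and earlier in Moy--Prasad \cite{MP96}. Lemmas \ref{L:Parahoric} and \ref{L:Independence} are also known \cite{D09,CMO19}, and the use of orthogonal projections in the second comes from Crisp--Meir--Onn \cite{CMO19}. We include their short proofs. Our contribution is the treatment of a wall. Lemma \ref{L:RankOne} takes the place of both the theorem on integral models in \cite{D09} and the Hecke algebra relations in \cite{KT25}, and it is insensitive to the cover.

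In \S\ref{S:Prelim} we fix notation and review parahoric induction. In \S\ref{S:Jacquet} we compute the Jacquet module, and in \S\ref{S:Types} we deduce the type theorem. Beyond the basic formalism of smooth representations, we quote only the splitting of covers over unipotent subgroups, the root group factorizations in parahoric subgroups, and Bernstein's theory of cuspidal support and blocks.

\medskip
\begin{center}{\bf Notation and assumptions}\end{center}

The field $F$ is a finite extension of $\Q_p$, with ring of integers $\Ocal$, uniformizer $\varpi$, residue field of order $q$, and valuation normalized by $\val(\varpi)=1$. Representations are smooth and complex, and parabolic induction is normalized.

For a compact group $H$, we write $\Hcal(H)$ for the convolution algebra of locally constant functions and $e_H$ for the Haar measure of mass one. On a representation, $e_H$ acts as the projection onto the $H$-fixed vectors. A representation of $H$ is a direct sum of finite dimensional ones. We always give a finite dimensional representation an invariant inner product, so that $e_{H'}$ is an orthogonal projection for every closed subgroup $H'\subseteq H$.

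\section{Preliminaries}\label{S:Prelim}

In this section we introduce the subgroups that we average over and the representation $\sigma$. We also record a lemma on covering tori.

\subsection{Covers}

Let $G$ be the group of $F$-points of a split connected reductive group. Let $T$ be a split maximal torus, with maximal compact subgroup $T_0$, cocharacter lattice $Y$ and root system $\Phi$. Fix a Borel subgroup $B=TU$ with positive roots $\Phi^+$. Fix also a Chevalley system $x_\alpha:F\to U_\alpha$, so that $x_\alpha$ and $x_{-\alpha}$ come from the upper and lower unipotent matrices under a homomorphism $\SL_2(F)\to G$. Let
\[
1\longrightarrow\mu\longrightarrow\Gt\xrightarrow{\;\pr\;}G\longrightarrow1
\]
be a topological central extension with $\mu$ finite. For $H\subseteq G$ put $\overline{H}=\pr^{-1}(H)$.

Call $S\subseteq\Phi$ \emph{unipotent} if it is a closed subset of some positive system, and let $U_S$ be the group generated by the $U_\alpha$ with $\alpha\in S$. The extension splits continuously over the unipotent radical of every Borel subgroup \cite[Appendix I]{MW95}, hence over $U_S$. The splitting is unique, because $U_S$ is generated by divisible groups and so has no nontrivial homomorphism to $\mu$. By uniqueness, these splittings are compatible with inclusions and with conjugation. We use them to regard each $U_S$, and each element $x_\alpha(t)$, as lying in $\Gt$.

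\subsection{Some compact subgroups}

Let $\Acal=Y\otimes\R$. The \emph{walls} of $\Acal$ are the hyperplanes $\alpha=k$ with $\alpha\in\Phi$ and $k\in\Z$, and the \emph{alcoves} are the components of their complement. For $a\in\Acal$ put
\[
U_{\alpha,a}=\{x_\alpha(t):\val(t)+\alpha(a)\geq0\}.
\]
Together with $T_0$, these groups generate a compact open subgroup $G_a$ of $G$. For unipotent $S$ put $U_{S,a}=U_S\cap G_a$. Multiplication $\prod_{\alpha\in S}U_{\alpha,a}\to U_{S,a}$ is bijective for every ordering of $S$; see \cite[6.4.9]{BT72} or \cite[3.1.1]{T79}.

We view $U_{S,a}$ in $\Gt_a$ and write $e_{S,a}$ for its Haar measure of mass one, abbreviating $e_{\{\alpha\},a}$ to $e_{\alpha,a}$. These measures commute with $\Tt_0$. If $S$ is the disjoint union of unipotent sets $S_1$ and $S_2$, then $U_{S,a}=U_{S_1,a}U_{S_2,a}$, and so
\begin{equation}\label{E:Factor}
e_{S,a}=e_{S_1,a}\,e_{S_2,a}.
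\end{equation}
For a positive system $\Psi$, with opposite $\Psi^-=-\Psi$, define
\[
\ve_{\Psi,a}=e_{\Psi,a}\,e_{\Psi^-,a}.
\]

Let $o$ be a point of the alcove on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. Then $I=G_o$ is the standard Iwahori subgroup. Put
\[
U_0=U_{\Phi^+,o},\qquad U_1^-=U_{\Phi^-,o},\qquad \ve=\ve_{\Phi^+,o}=e_{U_0}e_{U_1^-}.
\]
The Iwahori factorization says that multiplication $U_0\times\Tt_0\times U_1^-\to\It$ is a homeomorphism.

\subsection{Parahoric induction}

From now on $\tau$ is an irreducible representation of $\Tt_0$. Its parahoric induction to $\It$ is
\[
\sigma=\Hcal(\It)\,\ve\otimes_{\Hcal(\Tt_0)}\tau.
\]

\begin{Lem}[\cite{D09,CMO19}]\label{L:Parahoric}
\leavevmode
\begin{enumerate}
\item The representation $\sigma$ is irreducible, and $\sigma^{U_0}\cong\sigma^{U_1^-}\cong\tau$. It is the only irreducible representation of $\It$ whose $U_0$-invariants and $U_1^-$-invariants both contain $\tau$.
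\item For every representation $\pi$ of $\It$, restriction is an isomorphism
\[
\Hom_{\It}(\sigma,\pi)\xrightarrow{\;\sim\;}\Hom_{\Tt_0}(\sigma^{U_0},\ve\pi).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By the Iwahori factorization, $e_{U_0}\Hcal(\It)e_{U_1^-}\cong\Hcal(\Tt_0)$ as $\Tt_0$-bimodules. By the Peter--Weyl theorem this reads
\[
\bigoplus_{\rho}\rho^{U_0}\otimes(\rho^{U_1^-})^*\cong\bigoplus_{\tau'}\tau'\otimes\tau'^*,
\]
where $\rho$ and $\tau'$ run over the irreducible representations of $\It$ and $\Tt_0$. Hence there is exactly one $\rho$, say $\rho_\tau$, for which both $\rho^{U_0}$ and $\rho^{U_1^-}$ contain $\tau$, and for it both are isomorphic to $\tau$.

The space $\ve\rho$ is a quotient of $\rho^{U_1^-}$ and a subspace of $\rho^{U_0}$, so it can contain $\tau$ only if $\rho=\rho_\tau$. It does contain $\tau$ for some $\rho$: if $e_\tau\in\Hcal(\Tt_0)$ is the idempotent of $\tau$, then the measure $e_\tau\ve=e_{U_0}e_\tau e_{U_1^-}$ is nonzero by the Iwahori factorization. Thus $\ve\rho_\tau=\rho_\tau^{U_0}\cong\tau$, and
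\[
\sigma\cong\bigoplus_\rho\rho\otimes\bigl((\ve\rho)^*\otimes_{\Hcal(\Tt_0)}\tau\bigr)\cong\rho_\tau.
\]
This proves (1). It also proves (2) for irreducible $\pi$, which suffices by semisimplicity.
\end{proof}

\begin{Rmk}
In \cite{KT25} the induction is written with either order of $U_0$ and $U_1^-$, and is also carried out in a finite quotient of $\It$. The proof above applies to each version, so by (1) they all give the same $\sigma$.
\end{Rmk}

\subsection{Representations of $\Tt$}

A character of $\Tt$ is \emph{unramified} if it is trivial on $\Tt_0$. Fix an irreducible representation $\xi$ of $\Tt$ that contains $\tau$.

\begin{Lem}\label{L:Torus}
Every finitely generated representation of $\Tt$ that contains $\tau$ has a quotient $\chi\otimes\xi$ with $\chi$ unramified.
\end{Lem}

\begin{proof}
The sum of the isotypic components of the $\Tt$-conjugates of $\tau$ is a nonzero direct summand under $\Tt$. It is finitely generated, so it has an irreducible quotient $\xi'$. This quotient contains a conjugate of $\tau$, hence $\tau$ itself.

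The commutator of $\Tt$ is bimultiplicative with values in $\mu$. So the preimage of the group of $|\mu|$-th powers in $T$ is central, and it has finite index. By Schur's lemma, $\xi$ and $\xi'$ are finite dimensional. The abelian group $\Tt/\Tt_0$ therefore has an eigenvector in the nonzero space $\Hom_{\Tt_0}(\xi,\xi')$. Such an eigenvector is an isomorphism $\chi\otimes\xi\to\xi'$ for some unramified $\chi$.
\end{proof}

\section{Jacquet modules}\label{S:Jacquet}

In this section we show that $\ve\pi$ maps isomorphically onto $\pi_U$ for every representation $\pi$ of $\Gt$. The representations $\tau$ and $\sigma$ play no role here.

\subsection{Rank one}

We begin with the key lemma.

\begin{Lem}\label{L:RankOne}
Suppose that $\alpha(a)=-k\in\Z$, so that $U_{\alpha,a}=x_\alpha(\varpi^k\Ocal)$, and put $X=x_\alpha(\varpi^{k+1}\Ocal)$. Let $E$ be a finite dimensional representation of $\Gt_a$, and let $v\in E$ be fixed by $U_{-\alpha,a}$. If $e_{\alpha,a}v=0$, then $e_Xv=0$.
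\end{Lem}

\begin{proof}
Let $\val(t)=k$, and define an element of $\Gt_a$ by
\[
w=x_{-\alpha}(-t^{-1})\,x_\alpha(t)\,x_{-\alpha}(-t^{-1}).
\]
Its image in $G$ comes from the matrix $\left(\begin{smallmatrix}0&t\\-t^{-1}&0\end{smallmatrix}\right)$. Hence $w\,x_\alpha(u)\,w^{-1}=x_{-\alpha}(-u/t^2)$, and so $e_{-\alpha,a}\,w=w\,e_{\alpha,a}$. The two outer factors of $w$ lie in $U_{-\alpha,a}$, which fixes $v$. Therefore
\[
\la x_\alpha(t)v,v\ra=\la wv,v\ra=\la e_{-\alpha,a}\,wv,v\ra=\la w\,e_{\alpha,a}v,v\ra=0.
\]
Thus the function $g\mapsto\la gv,v\ra$ on $U_{\alpha,a}$ vanishes outside the subgroup $X$, which has index $q$. Integrating it gives
\[
0=\la e_{\alpha,a}v,v\ra=q^{-1}\la e_Xv,v\ra=q^{-1}\|e_Xv\|^2.\qedhere
\]
\end{proof}

\subsection{Changing the positive system}

The next lemma will let us assume that a given root is simple.

\begin{Lem}[\cite{D09,CMO19}]\label{L:Independence}
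Let $a\in\Acal$ and let $E$ be a finite dimensional representation of $\Gt_a$. Up to isomorphism, the $\Tt_0$-representation $\ve_{\Psi,a}E$ does not depend on the positive system $\Psi$.
\end{Lem}

\begin{proof}
A product $ef$ of two orthogonal projections is injective on its image. Indeed, suppose that $v=efu$ and $efv=0$. Then $ev=v$, so $\|fv\|^2=\la efv,v\ra=0$, and then $\|v\|^2=\la u,fv\ra=0$.

Let $\Theta$ be a second positive system, and drop $a$ from the notation. Put
\[
P=e_{\Psi\cap\Theta}\,e_{\Theta^-},\qquad Q=e_{\Psi^-\cap\Theta}.
\]
By \eqref{E:Factor},
\begin{align*}
PQ&=(e_{\Psi\cap\Theta}\,e_{\Psi\cap\Theta^-})(e_{\Psi^-\cap\Theta^-}\,e_{\Psi^-\cap\Theta})=\ve_\Psi,\\
QP&=(e_{\Psi^-\cap\Theta}\,e_{\Psi\cap\Theta})\,e_{\Theta^-}=\ve_\Theta.
\end{align*}
So $Q$ is a $\Tt_0$-map from $\ve_\Psi E$ to $\ve_\Theta E$. It is injective, because $PQ$ is injective on $\ve_\Psi E$. Exchanging $\Psi$ and $\Theta$ shows that the two spaces have the same dimension.
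\end{proof}

\subsection{Crossing walls}

Suppose that $a$ lies on exactly one wall, and that $b$ lies in one of the two alcoves whose closure contains $a$. Let $\alpha$ be the root with $\alpha(a)\in\Z$ and $\alpha(b)<\alpha(a)$. With $X$ as in Lemma \ref{L:RankOne}, the definitions give
\begin{equation}\label{E:Adjacent}
U_{\alpha,b}=X,\qquad U_{\beta,b}=U_{\beta,a}\quad\text{for all roots }\beta\neq\alpha.
\end{equation}
In particular $\Gt_b\subseteq\Gt_a$.

\begin{Prop}\label{P:Wall}
For every finite dimensional representation $E$ of $\Gt_a$ and every positive system $\Psi$,
\[
\dim\ve_{\Psi,b}E=\dim\ve_{\Psi,a}E.
\]
\end{Prop}

\begin{proof}
By Lemma \ref{L:Independence}, neither side depends on $\Psi$. So we may assume that $\alpha$ is a simple root of $\Psi$. Then $S=\Psi\smallsetminus\{\alpha\}$ is unipotent and $U_{-\alpha}$ normalizes $U_S$, so $U_{-\alpha,a}$ normalizes $U_{S,a}$. Hence for any $u\in E$ the vector $v=e_{S,a}\,e_{\Psi^-,a}u$ is fixed by $U_{-\alpha,a}$. By \eqref{E:Factor} and \eqref{E:Adjacent},
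\[
\ve_{\Psi,a}u=e_{\alpha,a}v,\qquad \ve_{\Psi,b}u=e_Xv.
\]
If the first vector vanishes then so does the second, by Lemma \ref{L:RankOne}. The converse holds because $X\subseteq U_{\alpha,a}$. Thus the two operators have the same kernel on $E$.
\end{proof}

\begin{Thm}\label{T:Jacquet}
Let $\pi$ be a representation of $\Gt$ and let $\Psi$ be a positive system. The projection $j:\pi\to\pi_{U_\Psi}$ onto the $U_\Psi$-coinvariants restricts to an isomorphism of $\Tt_0$-representations
\[
\ve_{\Psi,o}\,\pi\xrightarrow{\;\sim\;}\pi_{U_\Psi}.
\]
\end{Thm}

\begin{proof}
We may assume $\Phi\neq\emptyset$. Choose $\lambda\in\Acal$ with $\alpha(\lambda)>0$ for all $\alpha\in\Psi$. Moving $o$ in its alcove does not change $\ve_{\Psi,o}$. By avoiding countably many proper affine subspaces, we may therefore arrange that no point of the ray $o+\R_{\geq0}\lambda$ lies on two walls. Choose points $b_0=o,b_1,b_2,\dots$ on the ray, one in each successive alcove that it meets, and put
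\[
e_i=e_{\Psi,b_i},\qquad f_i=e_{\Psi^-,b_i}.
\]
The groups $U_{\Psi,b_i}$ increase and exhaust $U_\Psi$, while the groups $U_{\Psi^-,b_i}$ decrease to the identity. In particular $e_{i+1}e_i=e_{i+1}$ and $f_{i+1}f_i=f_i$.

Let $a$ be the point where the ray meets a wall between $b_i$ and $b_{i+1}$. By \eqref{E:Adjacent}, applied on each side of the wall, $\ve_{\Psi,a}=e_{i+1}f_i$. For a finite dimensional representation $E$ of $\Gt_a$, consider
\[
e_if_iE\xrightarrow{\;e_{i+1}\;}e_{i+1}f_iE\subseteq e_{i+1}f_{i+1}E.
\]
The arrow is surjective, and the three spaces have the same dimension by Proposition \ref{P:Wall}. So the composite is bijective. Since $\pi|_{\Gt_a}$ is a direct sum of such $E$, the map $e_{i+1}:e_if_i\pi\to e_{i+1}f_{i+1}\pi$ is bijective. By induction,
\begin{equation}\label{E:Bijection}
e_i:e_0f_0\pi\xrightarrow{\;\sim\;}e_if_i\pi\qquad\text{for all }i\geq0.
\end{equation}

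Recall that $je_i=j$, and that $\ker j$ is the union of the kernels of the $e_i$. Hence \eqref{E:Bijection} shows that $j$ is injective on $e_0f_0\pi$. Finally, any $v\in\pi$ satisfies $f_iv=v$ for large $i$, and then
\[
j(v)=j(e_if_iv)\in j(e_if_i\pi)=j(e_0f_0\pi)
\]
by \eqref{E:Bijection}. So $j$ maps $e_0f_0\pi$ onto $\pi_{U_\Psi}$.
\end{proof}

\section{Iwahori types}\label{S:Types}

In this section we prove Theorem \ref{T:Intro}. Its first part is now immediate.

\begin{Prop}\label{P:Hom}
For every representation $\pi$ of $\Gt$, the map $f\mapsto j\circ f|_{\sigma^{U_0}}$ is an isomorphism
\[
\Hom_{\It}(\sigma,\pi)\xrightarrow{\;\sim\;}\Hom_{\Tt_0}(\sigma^{U_0},\pi_U)\cong\Hom_{\Tt_0}(\tau,\pi_U).
\]
\end{Prop}

\begin{proof}
Combine Lemma \ref{L:Parahoric} with Theorem \ref{T:Jacquet} for $\Psi=\Phi^+$.
\end{proof}

For the second part we recall the two standard facts on which the notion of a type is based. They are due to Bernstein and Zelevinsky \cite{BZ77,Be84}; for covers see also \cite{FP22,KS23}.

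\begin{itemize}
\item[(B1)] Every irreducible representation $\pi$ of $\Gt$ embeds in some $\Ind_{\overline{P}}^{\Gt}\rho$, where $P$ is a parabolic subgroup with Levi factor $M$ and $\rho$ is an irreducible cuspidal representation of $\overline{M}$. All pairs $(\overline{M},\rho)$ for which $\pi$ is a subquotient of such an induced representation are $\Gt$-conjugate. Their class up to conjugation and unramified twist is the \emph{inertial support} of $\pi$.
\item[(B2)] For an inertial class $\mathfrak{t}$, let the block $\Mcal_{\mathfrak{t}}(\Gt)$ consist of the representations all of whose irreducible subquotients have inertial support $\mathfrak{t}$. The category of representations of $\Gt$ is the product of the blocks.
\end{itemize}

Let $\sfr=[\Tt,\xi]_{\Gt}$.

\begin{Prop}\label{P:Irreducible}
For an irreducible representation $\pi$ of $\Gt$, the following are equivalent.
\begin{itemize}
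\item[(a)] $\pi|_{\It}$ contains $\sigma$.
\item[(b)] $\pi$ embeds in $\Ind_{\Bt}^{\Gt}(\chi\otimes\xi)$ for some unramified character $\chi$.
\item[(c)] $\pi$ has inertial support $\sfr$.
\end{itemize}
\end{Prop}

\begin{proof}
Assume (a). Then $\pi_U$ contains $\tau$ by Proposition \ref{P:Hom}, and it is finitely generated because $\Gt/\Bt$ is compact. Lemma \ref{L:Torus} and Frobenius reciprocity give (b), since the modulus character is unramified. By definition, (b) implies (c).

Assume (c). By (B1), after a conjugation, $\pi$ embeds in the representation induced from some $\chi\otimes\xi$ along some Borel subgroup $TU_\Psi$ containing $T$. By Frobenius reciprocity $\pi_{U_\Psi}$ contains $\tau$, and so does $\ve_{\Psi,o}\pi$ by Theorem \ref{T:Jacquet}. Lemma \ref{L:Independence}, applied to the irreducible summands of $\pi|_{\It}$, shows that $\ve\pi$ contains $\tau$. Now (a) follows from Lemma \ref{L:Parahoric}.
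\end{proof}

Let $\Mcal(\Gt,\sigma)$ be the category of representations of $\Gt$ that are generated by their $\sigma$-isotypic vectors. We identify the Hecke algebra $\Hcal(\Gt,\It;\sigma^\vee)$ with $\End_{\Gt}(\ind_{\It}^{\Gt}\sigma)$, as in \cite[(2.6)]{BK98}.

\begin{Thm}\label{T:Type}
The pair $(\It,\sigma)$ is a type for $\sfr$. More precisely:
\begin{enumerate}
\item No representation in a block other than $\Mcal_\sfr(\Gt)$ contains $\sigma$.
\item $\Mcal(\Gt,\sigma)=\Mcal_\sfr(\Gt)$. In particular, $\Mcal(\Gt,\sigma)$ is closed under subquotients, and each of its irreducible objects embeds in some $\Ind_{\Bt}^{\Gt}(\chi\otimes\xi)$ with $\chi$ unramified.
\item The functor $\Hom_{\It}(\sigma,-)$ is an equivalence from $\Mcal_\sfr(\Gt)$ to the category of right $\Hcal(\Gt,\It;\sigma^\vee)$-modules.
\end{enumerate}
\end{Thm}

\begin{proof}
A representation $\pi$ contains $\sigma$ if and only if one of its irreducible subquotients does. One direction holds because $\Hom_{\It}(\sigma,-)$ is exact. For the other, a copy of $\sigma$ in $\pi$ generates a finitely generated subrepresentation, and it survives in any irreducible quotient of that subrepresentation. By Proposition \ref{P:Irreducible} and (B2), it follows that $\pi$ contains $\sigma$ if and only if its component in $\Mcal_\sfr(\Gt)$ is nonzero.

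This proves (1), and hence the inclusion $\Mcal(\Gt,\sigma)\subseteq\Mcal_\sfr(\Gt)$. Conversely, let $\pi\in\Mcal_\sfr(\Gt)$, and let $\pi'$ be the subrepresentation generated by the $\sigma$-isotypic vectors. Then $\pi/\pi'$ lies in $\Mcal_\sfr(\Gt)$ and does not contain $\sigma$, so it is zero. With Proposition \ref{P:Irreducible}, this proves (2).

Finally, $\ind_{\It}^{\Gt}\sigma$ is finitely generated and represents the exact functor $\Hom_{\It}(\sigma,-)$. By (2) it is a projective generator of $\Mcal_\sfr(\Gt)$, and (3) follows from Morita theory.
\end{proof}

\end{document}
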